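\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\renewcommand{\P}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\yon}{\mathrm y}
\newcommand{\tens}{\otimes}
\newcommand{\of}{\circ}
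\newcommand{\eps}{\varepsilon}
\newcommand{\Bim}{\mathsf{Bim}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{A derived approach to the monoidal Freyd--Mitchell theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which small abelian monoidal categories admit a full, faithful and exact monoidal functor into the category of bimodules over a ring. They are precisely those whose tensor product can be derived, in the sense that they admit such a functor into the heart of a monoidal stable $\infty$-category with a compatible t-structure. This includes all those with an exact tensor product, as well as all those with a right exact tensor product and enough flat objects. It extends a theorem of Hai, which gives a faithful exact monoidal functor in the rigid case. The proof lifts the monoidal structure along a yoneda embedding and then builds a self-injective algebra for the resulting Day convolution.

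In the last section we show that exactness of the embedding is a real constraint. Over any field there is a finite abelian category with a right exact tensor product that has two associators: with the first it embeds fully and exactly into bimodules, while with the second it admits no faithful exact monoidal functor into bimodules at all. A further example admits a faithful exact monoidal functor but no full one.
\end{abstract}

\subsection*{Motivation}
Diagram chases in an abelian category may be carried out with elements because of the Freyd--Mitchell theorem \cite{Mitchell64}: every small abelian category admits a full, faithful and exact functor into the modules over a ring. If the category has a tensor product then one would like to use tensors of elements too. The natural target is then the category $\Bim(R)$ of $R$-$R$-bimodules, and one asks which small abelian monoidal categories $\C$ admit a full, faithful and exact functor $F\colon\C\to\Bim(R)$ with coherent isomorphisms
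\[
  FX\tens_R FY\cong F(X\tens Y)\qquad\text{and}\qquad R\cong F\one.
\]

This embedding problem was taken up by Hai \cite{Hai02}. When the tensor product of $\C$ is exact he constructs a faithful monoidal functor into bimodules that is right exact, and he shows that it is exact when $\C$ is rigid. His method rests on functors of the form $X\mapsto\Hom(P,X\tens P)$, with $P$ a projective generator. Such a functor is exact only if $P$ is flat, and Hai observes that flatness can fail even in a category of bimodules. To our knowledge it has remained open which categories embed exactly, and even whether the obvious necessary condition, that the tensor product be right exact, is sufficient. Exactness is of course the property that diagram chasing requires.

The aim of this paper is to settle the problem. We prove the following.
\begin{enumerate}[label=(\alph*)]
  \item A small abelian monoidal category admits a full, faithful and exact monoidal functor into some $\Bim(R)$ precisely if it admits one into the heart of a monoidal stable $\infty$-category with a compatible t-structure. The same holds with `full' omitted on both sides (Theorem~\ref{characterisation}).
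  \item A full exact embedding exists whenever the tensor product is exact, or is right exact and there are enough flat objects. It also exists for small abelian monoidal categories of additive presheaves under Day convolution (Corollary~\ref{classical cases}).
  \item Right exactness of the tensor product does not suffice, even for a faithful exact embedding. The obstruction depends on the associator, so that no condition on the functor $\tens$ alone can replace the one in (a). Moreover a faithful exact embedding cannot always be improved to a full one (Theorem~\ref{counterexamples}).
\end{enumerate}

\subsection*{Lifting the yoneda embedding}
Our proof uses a construction studied in Koudenburg's work \cite{Koudenburg15} on lifting yoneda embeddings along algebraic structures. For monoidal structures the lift is the convolution of Day \cite{Day70}. A lax monoidal profunctor then induces a lax monoidal functor into presheaves, and that functor is pseudomonoidal precisely if the profunctor satisfies a Beck--Chevalley condition. Similarly, we construct a lax structure first, and treat its invertibility as an exactness condition to be arranged afterwards.

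In our situation the lax structure is a lax monoidal functor $F\colon\C\to\Ab$, that is an algebra for Day convolution. Such a functor takes values in bimodules over $R=F\one$, and the counterpart of the Beck--Chevalley condition asks that the maps $FX\tens_RFY\to F(X\tens Y)$ be invertible. Because convolution preserves colimits we can try to force this, along with exactness and fullness, by adjoining generators and relations to the algebra. The danger is that the relations make $F$ collapse. We avoid this by lifting the yoneda embedding of a stable $\infty$-category that contains $\C$, where the effect of a relation can be computed. The examples of (c) show that the collapse does occur when no such $\infty$-category exists. The one instance of the lifting theorem that we need is available in \cite{HA}, so that the double categories of \cite{Koudenburg15} will not appear.

Several other ideas are borrowed. Presenting objects by a single injective cogenerator is Mitchell's argument, which is also behind \cite{Hai02}. Enlarging a ring by universally adjoining module maps goes back to Bergman \cite{Bergman74} and others. The use of free generators to obtain fullness is inspired by the realisation of rigid $C^*$-tensor categories by bimodules over factors \cite{GJS10, BHP12}. Related embedding theorems with a different scope are those of Stefanich \cite{Stefanich23}, for abelian $(n,1)$-categories without tensor product, and of Albert, Dubut and Goubault \cite{ADG26}, for certain abelian framed bicategories.

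\subsection*{Overview}
In Section~\ref{derivable section} we say what it means for a tensor product to be derivable, and give examples. In Section~\ref{presheaf section} we lift the yoneda embedding, single out a class of `cellular' presheaves, and describe two ways of extending algebras within that class. These are alternated in Section~\ref{algebra section} to produce a self-injective algebra, from which the embedding is read off in Section~\ref{embedding section}. The counterexamples are given in Section~\ref{counterexample section}; the obstructions found there use only linear algebra.

\section{Derivable tensor products}\label{derivable section}
We start by fixing terminology. The tensor product of an \emph{abelian monoidal category} is assumed to be additive in each variable. An \emph{abelian monoidal subcategory} is a full subcategory that contains the unit and is closed under finite limits, finite colimits and tensor products. A \emph{monoidal functor} has invertible coherence morphisms; otherwise we say \emph{lax monoidal}. For stable $\infty$-categories we follow \cite{HA}, and in particular we index homologically. We write $[K,L]$ for the group of homotopy classes of morphisms $K\to L$, and $L/K$ for the cofibre of such a morphism. Equations between morphisms are meant up to homotopy.

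\subsection{Monoidal t-categories}
\begin{definition}
A \emph{monoidal t-category} is a locally small stable $\infty$-category $\D$ equipped with a monoidal structure that is exact in each variable, and with a t-structure such that $\D_{\geq0}$ contains the unit and is closed under tensor products.
\end{definition}
The heart $\D^\heartsuit$ is then an abelian monoidal category, with tensor product $\tau_{\leq0}(X\tens Y)$ and unit $\tau_{\leq0}\one$. The inclusion $\D^\heartsuit\to\D$ is lax monoidal, with the truncation maps as coherence morphisms; see Section~2.2.1 of \cite{HA}.

\begin{definition}\label{derivable}
An abelian monoidal category is \emph{derivable} if it admits a full, faithful and exact monoidal functor into the heart of a monoidal t-category. It is \emph{faithfully derivable} if it admits a faithful and exact one.
\end{definition}
If the category is small then the t-category can be taken small as well. Indeed we may replace it by the smallest stable subcategory that contains the unit and the image of the functor, and that is closed under tensor products and truncations.

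\begin{example}\label{bimodules are derivable}
Regard a ring $R$ as a discrete ring spectrum. The $R$-$R$-bimodule spectra, with tensor product $\tens_R$ and the t-structure given by homotopy groups, form a monoidal t-category. Its heart is $\Bim(R)$, since $\pi_0(M\tens_RN)\cong\pi_0M\tens_R\pi_0N$ for connective $M$ and $N$; see Sections~7.1.1 and 7.2.1 of \cite{HA}.
\end{example}

\subsection{Deriving by resolutions}\label{resolution section}
Further examples come from complexes, by means of the following standard facts. Let $\P$ be a full additive subcategory of a small abelian category, and consider the category of bounded, or of bounded below, complexes in $\P$. Its $\infty$-categorical localisation at the quasi-isomorphisms is stable, and has the usual Verdier quotient as homotopy category (Proposition~1.3.4.5 of \cite{HA} and Theorem~I.3.3 of \cite{NS18}). Suppose that the complexes carry a monoidal structure whose tensor product, in each variable, is a dg functor that preserves quasi-isomorphisms. Then the localisation inherits a monoidal structure (Proposition~4.1.7.4 of \cite{HA}), which is exact in each variable because mapping cones are preserved.

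The next proposition is the familiar construction of derived tensor products; compare \cite{CD09}.
\begin{proposition}\label{resolutions}
Let $\C$ be an abelian monoidal category with right exact tensor product. Let $\P\subseteq\C$ be a full additive subcategory that contains the unit and is closed under tensor products, and assume that
\begin{enumerate}[label=-]
  \item every object of $\C$ is a quotient of an object of $\P$;
  \item $P\tens E$ and $E\tens P$ are acyclic, for all $P\in\P$ and all acyclic bounded below complexes $E$ in $\P$.
\end{enumerate}
Then every small abelian monoidal subcategory of $\C$ is derivable.
\end{proposition}
\begin{proof}
By closing off under finite limits and colimits, tensor products and chosen epimorphisms from $\P$, we can enlarge the subcategory to a small one that satisfies the same hypotheses. So we may assume $\C$ to be small. The total tensor product of two bounded below complexes in $\P$ is acyclic when one of them is, and hence preserves quasi-isomorphisms. Their localisation $\D$ is therefore stable and monoidal.

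The first hypothesis implies that the homotopy category of $\D$ is the bounded below derived category of $\C$, by the dual of Proposition~13.2.2 of \cite{KS06}. We give it the standard t-structure. Connective objects are represented by complexes in nonnegative degrees, so they are closed under tensor products. On such complexes $H_0$ is monoidal, by right exactness. It thus identifies $\D^\heartsuit$ with $\C$ as a monoidal category.
\end{proof}

\begin{example}\label{three cases}
The hypotheses are satisfied in each of the following cases.
\begin{enumerate}[label=(\alph*)]
  \item The tensor product is exact, and $\P=\C$.
  \item The tensor product is right exact, and every object is a quotient of an object $P$ that is \emph{flat}, meaning that $P\tens-$ and $-\tens P$ are exact. Here $\P$ consists of the flat objects. An example is the category of modules over a sheaf of commutative rings.
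  \item $\C$ is the category of additive presheaves on a small monoidal preadditive category, under Day convolution, and $\P$ consists of the sums of representables. These need not be flat. They are projective however, so that the complexes $E$ are contractible.
\end{enumerate}
\end{example}

\section{Cellular presheaves}\label{presheaf section}
In this section and the next we fix a small monoidal t-category $\D$.

\subsection{The lifted yoneda embedding}
We write $\V=\Ind(\D^\op)$ and call its objects \emph{presheaves}. The following is the form in which we use Day convolution. It combines Propositions~1.1.3.6 and 4.8.1.10 of \cite{HA} with the basic properties of $\Ind$.
\begin{theorem}[Lurie]
The $\infty$-category $\V$ is presentable and stable. The yoneda embedding $\yon\colon\D^\op\to\V$ is full, faithful and exact, and its values are compact. There is a monoidal structure on $\V$ that preserves colimits in each variable and for which $\yon$ is monoidal.
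\end{theorem}
Thus $\yon X\tens\yon Y\simeq\yon(X\tens Y)$, while contravariance gives $\yon(\Sigma X)\simeq\Sigma^{-1}\yon X$.

\begin{definition}
The class of \emph{cellular} presheaves is the smallest class that contains $\yon X$ for all $X\in\D_{\geq0}$ and that is closed under extensions and filtered colimits. A morphism of presheaves is a \emph{cellular inclusion} if its cofibre is cellular.
\end{definition}

Part (c) of the following lemma is what prevents collapse.
\begin{lemma}\label{cellular}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
  \item The unit is cellular, and so are direct sums and tensor products of cellular presheaves.
  \item Cellular inclusions are closed under composition, under composition of infinite sequences, and under tensoring on either side with a cellular presheaf.
  \item Let $Y\in\D_{\leq0}$. Then $[\Sigma\yon Y,K]=0$ for every cellular $K$, and $[\yon Y,K]\to[\yon Y,L]$ is injective for every cellular inclusion $K\to L$.
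\end{enumerate}
\end{lemma}
\begin{proof}
The unit is $\yon\one$, and sums are filtered colimits of iterated extensions. The tensor product preserves extensions and filtered colimits in each variable, so that closure under it follows from $\yon X\tens\yon Y\simeq\yon(X\tens Y)$. This proves (a). Part (b) follows, because the cofibre of a composite is an extension of the cofibres of its factors.

For (c) let $X\in\D_{\geq0}$. Then $[\Sigma\yon Y,\yon X]=[\yon Y,\yon\Sigma X]=[\Sigma X,Y]=0$. The vanishing of $[\Sigma\yon Y,-]$ is inherited by extensions and, as $\yon Y$ is compact, by filtered colimits. Finally the kernel of $[\yon Y,K]\to[\yon Y,L]$ is a quotient of $[\Sigma\yon Y,L/K]$.
\end{proof}

\subsection{Good morphisms of algebras}
By an \emph{algebra} we mean an associative algebra, and by a \emph{module} a right module. We use the following facts from \cite{HA}, in which $\W$ is any presentable stable $\infty$-category with a monoidal structure that preserves colimits in each variable.
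\begin{enumerate}[label=-]
  \item Algebras in $\W$ admit all colimits, and filtered ones are computed in $\W$. The free algebra on $L$ is $TL=\bigoplus_{n\geq0}L^{\tens n}$ (Section~3.2.3 and Proposition~4.1.1.18).
  \item The modules over an algebra $A$ in $\V$ form a presentable stable $\infty$-category, whose colimits are computed in $\V$ and on which $\V$ acts from the left. Extension of scalars $-\tens_AB$ commutes with this action and is left adjoint to restriction (Sections~4.2.3 and 4.6.2).
  \item The $A$-$A$-bimodules in $\V$, with $\tens_A$, form an example of $\W$. Algebras in it are the same as algebras under $A$ (Corollary~3.4.1.7 and Theorem~4.4.1.28).
\end{enumerate}
We write $[M,N]_A$ for the group of homotopy classes of module maps. A module is \emph{cellular} if its underlying presheaf is. It is \emph{finite} if it lies in the smallest stable subcategory containing the modules $\yon X\tens A$, with $X\in\D$. Finite modules are compact, they form a set up to equivalence, and they are preserved by the functors $\yon X\tens-$ and by extension of scalars.

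\begin{definition}
A morphism of algebras $A\to B$ in $\V$ is \emph{good} if $M\to M\tens_AB$ is a cellular inclusion for every cellular $A$-module $M$. An algebra $A$ is \emph{good} if its unit $\eta\colon\one\to A$ is; equivalently, if $\bar A=A/\one$ is cellular.
\end{definition}
Extension of scalars along a good morphism preserves cellular modules. It follows from Lemma~\ref{cellular}(b) that good morphisms are closed under composition, and under composition of infinite sequences. If $A$ and $A\to B$ are good then so is $B$, and by taking $M=A$ we see that $A\to B$ is a cellular inclusion.

\subsection{Adjoining generators and relations}
Let $A$ be a good algebra and $N$ a cellular $A$-module. Throughout this subsection $\W$ denotes the $\infty$-category of $A$-$A$-bimodules, $T$ the free algebra functor of $\W$, and $L=A\tens N$ the bimodule freely generated by $N$. Write $L^n$ for the $n$-th power of $L$ with respect to $\tens_A$. For any $A$-module $M$ we have $M\tens_AL\simeq M\tens N$ as modules. By induction
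\begin{equation}\label{powers}
  M\tens_AL^n\simeq M\tens N^{\tens n},
\end{equation}
and this is cellular whenever $M$ is.

The first extension embeds modules into the algebra.
\begin{lemma}\label{generators}
The morphism $A\to B=TL$ is good. If $N=M\oplus M'$ with $M$ and $M'$ cellular, then the composite $M\to N\xrightarrow{\eta\tens N}L\to B$ induces a map of $B$-modules $M\tens_AB\to B$ that is a cellular inclusion.
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{powers}. The induced map factors as
\[
  M\tens_AB\to L\tens_AB\to B.
\]
The second factor includes $\bigoplus_{n\geq1}L^n$ into $\bigoplus_{n\geq0}L^n$, so that its cofibre $A$ is cellular. The cofibre of the first factor is $(L/M)\tens_AB$. The module $L/M$ is an extension of $L/N\simeq\bar A\tens N$ by $M'$, and hence is cellular. Because $A\to B$ is good, $(L/M)\tens_AB$ is cellular too.
\end{proof}

The second extension kills an obstruction class. Its proof uses the usual filtration of a cell attachment.
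\begin{lemma}\label{relations}
For every module map $f\colon\Sigma^{-1}N\to A$ there is a good morphism $A\to B$ such that the composite $\Sigma^{-1}N\to A\to B$ is zero as a map of $A$-modules.
\end{lemma}
\begin{proof}
Let $g\colon\Sigma^{-1}L\to A$ be the bimodule map that extends $f$. We take $B$ to be the pushout of the algebra morphisms
\begin{equation}\label{pushout}
  A\leftarrow T(\Sigma^{-1}L)\to A
\end{equation}
that are induced by $g$ and by $0$. Then $g$, and hence $f$, becomes zero in $B$.

To see that $A\to B$ is good consider sequences $K_0\to K_1\to\dotsb$ in $\W$, under Day convolution for the ordered monoid $(\mathbb N,+)$. The unit is the constant sequence $A$. The colimit functor and the associated graded functor $\gr$, given by $\gr_nK=K_n/K_{n-1}$ with $K_{-1}=0$, are both monoidal and preserve colimits. (For spectra see Section~3.2 of \cite{Lurie15}; the general case follows by tensoring with $\W$.) Hence they preserve free algebras and pushouts of algebras.

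Let $L(1)$ be the sequence $0\to L=L=\dotsb$. The map $g$ determines a map of sequences $\Sigma^{-1}L(1)\to A$, with which we form the pushout $B_\bullet$ as in \eqref{pushout}. Its colimit is $B$. Now $\gr L(1)$ is $L$ placed in degree $1$, while $\gr A$ is concentrated in degree $0$, so that $\gr g=0$. It follows that $\gr B_\bullet$ is the free algebra on the pushout of $0\leftarrow\Sigma^{-1}\gr L(1)\to0$, that is on $L$ in degree $1$. Thus $B_0\simeq A$ and $B_n/B_{n-1}\simeq L^n$ as bimodules. For a cellular module $M$ we conclude that $M\to M\tens_AB$ is the composite of a sequence of maps whose cofibres are the cellular presheaves \eqref{powers}.
\end{proof}

\section{A self-injective algebra}\label{algebra section}
We now alternate the two extensions. Informally the result is an algebra that is an injective cogenerator for a class of its own modules, and whose centre is as small as possible. For an algebra $A$ and an element $t\in[\one,A]$ we write $\lambda_t$ and $\rho_t$ for the endomorphisms of the presheaf $A$ that multiply by $t$ on the left and on the right.

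\begin{theorem}\label{algebra}
There are a good algebra $A$ in $\V$ and a class $\M$ of cellular $A$-modules with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
  \item $\M$ contains $A$ and is closed under $\yon X\tens-$ for all $X\in\D_{\geq0}$.
  \item $[\Sigma^{-1}M,A]_A=0$ for all $M\in\M$.
  \item Every $M\in\M$ is part of a cofibre sequence of modules $M\to A\to M'$ with $M'\in\M$.
  \item Let $X\in\D_{\geq0}$ and $Y\in\D_{\leq0}$. If $u\colon\yon Y\to\yon X\tens A$ satisfies
  \[
    (\yon X\tens\lambda_t)\of u=(\yon X\tens\rho_t)\of u\qquad\text{for all }t\in[\one,A],
  \]
  then $u=(\yon X\tens\eta)\of\yon f$ for some $f\colon X\to Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: the construction.} We define good morphisms $\one=A_0\to A_1\to\dotsb$ recursively. Given $A_n$, choose a set $\M_n$ of representatives of the finite cellular $A_n$-modules, with $A_n\in\M_n$.
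\begin{enumerate}[label=-]
  \item For even $n$ let $A_{n+1}$ be given by Lemma~\ref{generators}, applied to $N=\bigoplus_{M\in\M_n}M$.
  \item For odd $n$ let $N$ be the sum of one copy of $M$ for each pair $(M,f)$, where $M\in\M_n$ and $f\in[\Sigma^{-1}M,A_n]_{A_n}$. Let $A_{n+1}$ be given by Lemma~\ref{relations}, applied to the map $\Sigma^{-1}N\to A_n$ whose components are the maps $f$.
\end{enumerate}
Set $A=\colim_nA_n$. This algebra is good, and so is each morphism $A_n\to A$. Let $\M$ consist of the modules that are equivalent to $M_n\tens_{A_n}A$ for some $n$ and some $M_n\in\M_n$. They are cellular, and they satisfy (a). For $m\geq n$ the module $M_m=M_n\tens_{A_n}A_m$ is again finite and cellular, so that we may take $n$ to be of either parity.

\emph{Step 2: properties \textup{(b)} and \textup{(c)}.} Let $M=M_n\tens_{A_n}A$. Since $M_n$ is compact we have
\[
  [\Sigma^{-1}M,A]_A\cong\colim_{m\geq n}\,[\Sigma^{-1}M_n,A_m]_{A_n}\cong\colim_{m\geq n}\,[\Sigma^{-1}M_m,A_m]_{A_m}.
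\]
For odd $m$ the transition map from stage $m$ to stage $m+1$ is zero by construction. This proves (b).

For (c) take $n$ even. Lemma~\ref{generators} gives a map of $A_{n+1}$-modules $M_{n+1}\to A_{n+1}$ whose cofibre is cellular. The cofibre is finite as well. Extending scalars to $A$ gives the required sequence.

\emph{Step 3: property \textup{(d)}.} Since $\yon Y$ is compact, $u$ is induced by a morphism $u_n\colon\yon Y\to\yon X\tens A_n$, where we may take $n$ even. Because $A_n\in\M_n$, the free bimodule $A_n\tens A_n$ is a direct summand of the $A_n$-$A_n$-bimodule $A_{n+1}$. Let $t$ be the image in $[\one,A]$ of its generator $\eta\tens\eta$. The restrictions of $\lambda_t$ and $\rho_t$ along $A_n\to A$ are then the composites of
\[
  \eta\tens A_n\quad\text{and}\quad A_n\tens\eta\colon A_n\to A_n\tens A_n
\]
with the map $A_n\tens A_n\to A_{n+1}\to A$. The latter is a split monomorphism followed by a cellular inclusion, and it remains so after tensoring with $\yon X$. By Lemma~\ref{cellular}(c) the hypothesis on $u$ therefore implies
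\[
  (\yon X\tens\eta\tens A_n)\of u_n=(\yon X\tens A_n\tens\eta)\of u_n.
\]
Compose both sides with $\yon X\tens q\tens A_n$, where $q\colon A_n\to\bar A_n$ is the projection. The left-hand side becomes zero, so that
\[
  (\yon X\tens\bar A_n\tens\eta)\of(\yon X\tens q)\of u_n=0.
\]
The map $\yon X\tens\bar A_n\tens\eta$ is a cellular inclusion, with cofibre $\yon X\tens\bar A_n\tens\bar A_n$. Using Lemma~\ref{cellular}(c) again we find $(\yon X\tens q)\of u_n=0$. Hence $u_n$ factors through $\yon X\tens\eta$ as a morphism $\yon Y\to\yon X$, which is of the form $\yon f$ because $\yon$ is full.
\end{proof}

\section{Exact embeddings into bimodules}\label{embedding section}
We are ready for the main theorem. Its consequences are collected in the second subsection.

\subsection{The embedding of a heart}
\begin{theorem}\label{main}
For every small monoidal t-category $\D$ there are a ring $R$ and a full, faithful and exact monoidal functor $\D^\heartsuit\to\Bim(R)$.
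\end{theorem}

Let $A$ and $\M$ be as in Theorem~\ref{algebra}. For $X\in\D$ we set
\[
  FX=[\yon X,A]\cong[\yon X\tens A,A]_A,
\]
and we write $\tilde a$ for the module map that corresponds to $a\in FX$. The functor $F$ is covariant and sends cofibre sequences to long exact sequences. Since $\yon$ is monoidal, the multiplication of $A$ makes $F$ a lax monoidal functor from the homotopy category of $\D$ to $\Ab$. The product $ab\in F(X\tens Y)$ of $a\in FX$ and $b\in FY$ corresponds to the module map $\tilde a\of(\yon X\tens\tilde b)$. In particular $R=F\one$ is a ring, and $F$ lifts to a lax monoidal functor into $\Bim(R)$.

Given $Y\in\D_{\geq0}$, parts (a) and (c) of Theorem~\ref{algebra} provide cofibre sequences
\begin{equation}\label{copresentation}
  \yon Y\tens A\xrightarrow{\tilde b}A\xrightarrow{p}Q\qquad\text{and}\qquad Q\xrightarrow{i}A\to Q'
\end{equation}
with $Q,Q'\in\M$. Notice that $\tilde b$ and $i$ are cellular inclusions. We let $r\in R$ be the element with $\tilde r=i\of p$. The following lemma gives the Beck--Chevalley condition for $F$.

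\begin{lemma}\label{presentation}
For every $X\in\D_{\geq0}$ the sequence
\[
  FX\xrightarrow{\;\cdot r\;}FX\xrightarrow{\;\cdot b\;}F(X\tens Y)\to0
\]
is exact. Consequently $FY=Rb\cong R/Rr$ as a left module, and $FX\tens_RFY\to F(X\tens Y)$ is an isomorphism.
\end{lemma}
\begin{proof}
Apply $[\yon X\tens-,A]_A$ to the sequences \eqref{copresentation}. By parts (a) and (b) of Theorem~\ref{algebra} the groups $[\Sigma^{-1}\yon X\tens Q,A]_A$ and $[\Sigma^{-1}\yon X\tens Q',A]_A$ vanish. We thus obtain exact sequences
\[
  [\yon X\tens Q,A]_A\xrightarrow{p^*}FX\xrightarrow{\cdot b}F(X\tens Y)\to0
  \qquad\text{and}\qquad
  FX\xrightarrow{i^*}[\yon X\tens Q,A]_A\to0.
\]
The first assertion follows, because $p^*\of i^*$ is right multiplication by $r$. The case $X=\one$ describes $FY$. Hence $a\mapsto a\tens b$ identifies $FX/(FX)r$ with $FX\tens_RFY$, while $a\mapsto ab$ identifies it with $F(X\tens Y)$.
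\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that the restriction of $F$ to $\D^\heartsuit$ has the required properties.

\emph{Step 1: $F$ is exact.} For $Y\in\D_{\leq0}$ we have $F(\Sigma^{-1}Y)=[\Sigma\yon Y,A]=0$, by Lemma~\ref{cellular}(c). For $X\in\D_{\geq0}$ we have $F(\Sigma X)=[\Sigma^{-1}\yon X\tens A,A]_A=0$, by Theorem~\ref{algebra}(b). So $F$ vanishes on $\D_{\leq-1}$ and on $\D_{\geq1}$. Short exact sequences in the heart are cofibre sequences, and therefore $F$ is exact on the heart.

\emph{Step 2: $F$ is monoidal.} The vanishing just proved also shows that $FX\to F(\tau_{\leq0}X)$ is invertible for all $X\in\D_{\geq0}$. The coherence morphisms of the restricted functor are
\[
  R\to F(\tau_{\leq0}\one)\qquad\text{and}\qquad FX\tens_RFY\to F(X\tens Y)\to F\bigl(\tau_{\leq0}(X\tens Y)\bigr),
\]
and these are invertible by this observation and Lemma~\ref{presentation}.

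\emph{Step 3: $F$ is faithful.} Let $X,Y\in\D^\heartsuit$. Choose sequences \eqref{copresentation} for $X$, writing $a\in FX$ in place of $b$. For $f\colon X\to Y$ we have
\[
  (Ff)(a)=\tilde a\of(\yon X\tens\eta)\of\yon f.
\]
Both $\tilde a$ and $\yon X\tens\eta$ are cellular inclusions. By Lemma~\ref{cellular}(c) it follows that $Ff=0$ implies $f=0$.

\emph{Step 4: $F$ is full.} With the same notation let $\phi\colon FX\to FY$ be a map of bimodules. From $ra=0$ we get $r\phi(a)=0$, that is $i\of p\of\phi(a)=0$ in $[\yon Y,A]$. As $i$ is a cellular inclusion, $p\of\phi(a)=0$. Hence $\phi(a)=\tilde a\of u$ for some $u\colon\yon Y\to\yon X\tens A$. Since $FX=Ra$ and $\phi$ is left linear, it follows that
\begin{equation}\label{formula}
  \phi(c)=\tilde c\of u\qquad\text{for all }c\in FX.
\end{equation}
Next let $t\in R$. Using \eqref{formula} for $c=at$, and then the fact that $\tilde a$ is a module map, we find
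\[
  \phi(at)=\tilde a\of(\yon X\tens\lambda_t)\of u\qquad\text{and}\qquad\phi(a)t=\rho_t\of\tilde a\of u=\tilde a\of(\yon X\tens\rho_t)\of u.
\]
These are equal because $\phi$ is right linear, and the cellular inclusion $\tilde a$ can be cancelled by Lemma~\ref{cellular}(c). Theorem~\ref{algebra}(d) now gives $u=(\yon X\tens\eta)\of\yon f$ for some $f\colon X\to Y$. Substituting this into \eqref{formula} gives $\phi(c)=c\of\yon f=(Ff)(c)$, which completes the proof.
\end{proof}

\subsection{The characterisation}
\begin{theorem}\label{characterisation}
Let $\C$ be a small abelian monoidal category.
\begin{enumerate}[label=\textup{(\alph*)}]
  \item There is a full, faithful and exact monoidal functor $\C\to\Bim(R)$, for some ring $R$, precisely if $\C$ is derivable.
  \item There is a faithful and exact monoidal functor $\C\to\Bim(R)$, for some ring $R$, precisely if $\C$ is faithfully derivable.
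\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are necessary by Example~\ref{bimodules are derivable}. Conversely, by the remark following Definition~\ref{derivable} we may assume that $\C$ maps into the heart of a small monoidal t-category. Now compose with the functor of Theorem~\ref{main}.
\end{proof}

Combining this with Proposition~\ref{resolutions} and Example~\ref{three cases} we obtain a statement in which $\infty$-categories do not occur.
\begin{corollary}\label{classical cases}
Let $\C$ be an abelian monoidal category that has an exact tensor product, or that has a right exact tensor product and enough flat objects, or that is a category of additive presheaves under Day convolution. Every small abelian monoidal subcategory of $\C$ admits a full, faithful and exact monoidal functor into the bimodules over a ring.
\end{corollary}

\begin{example}
The corollary applies to the coherent sheaves on any noetherian scheme, since they form an abelian monoidal subcategory of the category of all sheaves of modules. In general fullness identifies the centre of $R$ with the endomorphism ring of the unit. So for a tensor category over a field $k$, with $\Hom(\one,\one)=k$, the ring $R$ is a central $k$-algebra.
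\end{example}

\section{Tensor products that cannot be derived}\label{counterexample section}
It remains to show that the conditions of Theorem~\ref{characterisation} are not automatic, and that they differ from each other. We fix a field $k$. All vector spaces and modules occurring as objects of the categories below are finite dimensional.

\subsection{The examples}
For $n\geq1$ let
\[
  \Lambda_n=k[t_1,\dotsc,t_{n-1}]/(t_1^2,\dotsc,t_{n-1}^2),
\]
with maximal ideal $\m_n$. Given a $\Lambda_a$-module $X$ and a $\Lambda_b$-module $Y$, we write $X*Y$ for the $\Lambda_{a+b}$-module $X\tens_kY$ on which $t_i$ acts through $X$ for $i<a$, on which $t_a$ acts as zero, and on which $t_{a+i}$ acts as $t_i$ on $Y$. The associator of vector spaces makes $*$ associative.

Let $N$ be $4$ or $5$, and put $s=t_1+\dotsb+t_{N-1}\in\Lambda_N$. We let $\B_N$ be the product of $N+1$ abelian categories, indexed by \emph{degrees} $0,\dotsc,N$: vector spaces in degrees $0$ and $N$, and $\Lambda_n$-modules in each degree $0<n<N$. Its tensor product is additive in each variable and adds degrees. Objects of degree $0$ act by $\tens_k$. For $X$ and $Y$ of positive degrees $a$ and $b$ we set
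\[
  X\tens Y=\begin{cases}
    X*Y&\text{if $a+b<N$;}\\
    (X*Y)/s(X*Y)&\text{if $a+b=N$;}\\
    0&\text{if $a+b>N$.}
  \end{cases}
\]
The constraints of vector spaces make $\B_N$ a monoidal category, whose tensor product is right exact. We shall use the following observation twice.
\begin{quote}
$(\dagger)$ On a tensor product of $N-1$ objects of positive degrees that sum to $N$, every $t_i$ acts as zero.
\end{quote}
Indeed $N-2$ of the $t_i$ act as zero by the definition of $*$, and so does their sum with the remaining one.

We define two modifications of these categories.

\emph{The category $\T$} is $\B_5$ with a different associator: its component at objects of degrees $(1,1,3)$ is multiplied by the unit $1+t_3\in\Lambda_5$, while the components at all other triples of degrees are unchanged. The triangle axiom is unaffected, and the pentagon axiom can only be affected in total degree $5$. If all four objects have positive degree then the factor $1+t_3$ acts as the identity, by $(\dagger)$. Otherwise the factor occurs only if one object has degree $0$ and the others have degrees $1,1,3$, in that order. In that case it occurs once on each side of the pentagon. So $\T$ is monoidal.

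\emph{The category $\U$} is $\B_4$ with the vector spaces of degree $4$ replaced by $k[u]/(u^2)$-modules. For $X$ and $Y$ of positive degrees $a$ and $4-a$ we let $u$ act on $X\tens Y$ as $t_2$ if $a=1$, and as zero otherwise. The associators are $u$-linear by $(\dagger)$, so that $\U$ is monoidal. Its tensor product is right exact, and forgetting $u$ is a faithful and exact monoidal functor $\U\to\B_4$.

\begin{theorem}\label{counterexamples}
The following hold, where $R$ ranges over all rings.
\begin{enumerate}[label=\textup{(\alph*)}]
  \item $\B_4$ and $\B_5$ each admit a full, faithful and exact monoidal functor into some $\Bim(R)$.
  \item $\T$ admits no faithful and exact monoidal functor into any $\Bim(R)$.
  \item $\U$ admits a faithful and exact monoidal functor into some $\Bim(R)$, but no such functor is full.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of part \textup{(a)}]
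Let $P$ be the complex $\Lambda_N\xrightarrow{s}\Lambda_N$, placed in homological degrees $1$ and $0$. Define a tensor product of bounded complexes in $\B_N$ by the same rules as above, using total complexes, except that $(X*Y)/s(X*Y)$ is replaced by $P\tens_{\Lambda_N}(X*Y)$. The constraints of complexes of vector spaces make this a monoidal structure. It preserves quasi-isomorphisms, because $*$ is exact and $P$ is a bounded complex of free modules. By the facts recalled in Section~\ref{resolution section} the bounded derived $\infty$-category of $\B_N$ is a monoidal t-category. Its heart is $\B_N$ as a monoidal category, since $H_0P=\Lambda_N/(s)$. Now apply Theorem~\ref{main}.
\end{proof}

\subsection{Systems of elements}
Parts (b) and (c) rest on a construction that is possible with elements of bimodules. Let $F$ be an exact monoidal functor into $\Bim(R)$, defined either on $\T$, with $N=5$, or on $\U$, with $N=4$. As before we write $xx'\in F(X\tens X')$ for the product of $x\in FX$ and $x'\in FX'$.

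For $0<n<N$ let $E_n$ be the free module $\Lambda_n$, as an object of degree $n$. For $0<l<n$ we have $E_l\tens E_{n-l}=\Lambda_n/(t_l)$, and we denote each of the quotient maps $E_n\to E_l\tens E_{n-l}$ by $\delta$. For $2\leq n\leq N$ consider the morphism
\[
  d_n\colon\bigoplus_{0<l<n}E_l\tens E_{n-l}\to\bigoplus_{0<l<m<n}E_l\tens(E_{m-l}\tens E_{n-m})
\]
whose $(l,m)$-component sends a family $(w_l)$ to $(1\tens\delta)w_l-\alpha(\delta\tens1)w_m$, where $\alpha$ is the associator.

If $n<N$ then the maps $\delta$ send $E_n$ onto the kernel of $d_n$. Indeed an element of the kernel is a family of elements $w_l\in\Lambda_n/(t_l)$ that agree pairwise modulo $(t_l,t_m)$. The coefficient of a monomial is thus the same in all $w_l$ whose $t_l$ does not divide it, and these common coefficients define a lift.

For $n=N$ we write $Z=\ker d_N$. Its elements are families of elements $w_l\in\Lambda_N/(s,t_l)$, and all members of such a family have the same constant term. Taking this term defines a morphism
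\[
  \eps\colon Z\to E_1\tens(E_1\tens(\dotsb\tens E_1))=k,
\]
where $k$ has degree $N$. It is the projection onto $E_1\tens E_{N-1}$ followed by repeated use of $\delta$.

\begin{definition}
A \emph{system} $x$ consists of elements $x_{ij}\in FE_{j-i}$, one for each interval $[i,j]\subsetneq[0,N]$ with integer endpoints $i<j$, such that
\[
  (F\delta)(x_{ij})=x_{il}x_{lj}\qquad\text{whenever }i<l<j.
\]
A \emph{partial system} is such a family that is defined only on a set of intervals closed under taking subintervals. We abbreviate $x_i=x_{i-1,i}$.
\end{definition}

\begin{lemma}\label{systems}
Every partial system extends to a system. For every system $x$ the family $w(x)=(x_{0l}x_{lN})_{0<l<N}$ belongs to $FZ$, and
\[
  (F\eps)\bigl(w(x)\bigr)=x_1(x_2(\dotsb x_N)).
\]
\end{lemma}
\begin{proof}
Let $[i,j]\subseteq[0,N]$ have length $n\geq2$, and suppose that $x$ is defined on all its proper subintervals. Then $Fd_n$ annihilates the family $(x_{il}x_{lj})_l$, because
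\[
  (F\alpha)\bigl((x_{il}x_{lm})x_{mj}\bigr)=x_{il}(x_{lm}x_{mj}).
\]
If $n<N$ then, $F$ being exact, the family lifts to an element $x_{ij}\in FE_n$. So we can extend by induction on the length, choosing missing terms of length one arbitrarily. If $n=N$ then exactness shows that the family lies in $FZ$. The last formula follows from the description of $\eps$ in terms of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counterexamples}\textup{(b)}]
Let $F$ be defined on $\T$. Since $F$ is monoidal, the products of five elements of $FE_1$ generate the group $Fk$. By Lemma~\ref{systems} the map $F\eps$ is therefore surjective. We will show that $\eps=0$. It follows that $F$ sends the nonzero object $k$ of degree $5$ to zero, so that it is not faithful.

Let $(w_1,\dotsc,w_4)\in Z$ have constant term $c$. For $p,q\neq l$ let $e^l_{pq}$ be the coefficient of $t_p$ in $w_l$ minus that of $t_q$. This is well defined modulo $(s,t_l)$, and we have
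\[
  e^l_{pq}+e^l_{qr}=e^l_{pr}\qquad\text{and}\qquad e^l_{pq}=-e^l_{qp}.
\]
If $\{l,m,p,q\}=\{1,2,3,4\}$ then $\Lambda_5/(s,t_l,t_m)=k[t_p]/(t_p^2)$, and the image of $w_l$ in this ring is $c+e^l_{pq}t_p$. The equations that define $Z$ say that $w_l$ and $w_m$ have the same image, except that for $(l,m)=(1,2)$ they say that $w_1$ and $(1+t_3)w_2$ do. Thus $e^l_{pq}=e^m_{pq}$ whenever $\{l,m\}\neq\{1,2\}$, while $e^1_{34}=e^2_{34}+c$. On the other hand the former equations give
\begin{align*}
  e^1_{34}=e^1_{32}+e^1_{24}=e^4_{32}+e^3_{24}&=e^4_{31}+(e^4_{12}+e^3_{21})+e^3_{14}\\
  &=e^4_{31}+e^3_{14}=e^2_{31}+e^2_{14}=e^2_{34}.
\end{align*}
We conclude that $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counterexamples}\textup{(c)}]
A faithful and exact monoidal functor is obtained by composing $\U\to\B_4$ with the functor of part (a). Now let $F$ be any exact monoidal functor on $\U$. We will find a morphism of $\U$ that has no section while its $F$-image does, so that $F$ cannot be both full and faithful.

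\emph{Step 1: the morphism.} Each ring $\Lambda_4/(s,t_l)$ has dimension two, and all products $t_it_j$ vanish in it. The object $Z$ consists of all triples $(w_1,w_2,w_3)$ that have a common constant term, with $u$ acting by $u(w_1,w_2,w_3)=(t_2w_1,0,0)$. The elements $z_i=(t_i,t_i,t_i)$, for $i=1,2,3$, are annihilated by $u$, so we may regard them as morphisms $k\to Z$. Let $Z_0$ be their span. Then $\eps$ induces a morphism $\bar\eps\colon Z/Z_0\to k$.

Any triple with constant term $1$ is sent by $u$ to $(t_2,0,0)$, which is nonzero. This triple does not lie in $Z_0$: if the last two components of $\sum c_iz_i$ vanish then $c_1=c_3$ and $c_1=c_2$, so that the first component vanishes too. Hence $\bar\eps$ has no section in $\U$.

\emph{Step 2: the class of $w(x)$ in $F(Z/Z_0)$ depends only on $x_1,\dotsc,x_4$.} Let $x$ and $x'$ be systems with the same terms of length one. The differences $\kappa_i=x'_{i-1,i+1}-x_{i-1,i+1}$ then lie in $F\m_2$. Identifying $\m_2$ with $k$ by means of its generator, we obtain elements
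\[
  v_1=\kappa_1x_3x_4,\qquad v_2=x_1\kappa_2x_4\qquad\text{and}\qquad v_3=x_1x_2\kappa_3
\]
of $Fk$. We claim that $w(x')-w(x)=\sum_i(Fz_i)(v_i)$, which lies in $FZ_0$. This can be checked in each of the three components.

In the third component the difference is $(x'_{03}-x_{03})x_4$. Here $x'_{03}-x_{03}$ lies in $F\m_3$. The two maps $\delta$ induce an isomorphism
\[
  \m_3/\m_3^2\cong(\m_2\tens E_1)\oplus(E_1\tens\m_2),
\]
under which the class of $x'_{03}-x_{03}$ corresponds to $(\kappa_1x_3,x_1\kappa_2)$. Since $t_1t_2=0$ in $E_3\tens E_1$, the map $\m_3\tens E_1\to E_3\tens E_1$ factors through $(\m_3/\m_3^2)\tens E_1=k\oplus k$. On the two summands it is given by $1\mapsto t_1$ and $1\mapsto t_2$. As $t_3=0$ in this component, the claim holds for it. The first component is treated symmetrically.

In the second component the difference is $\kappa_1x_{24}+x_{02}\kappa_3+\kappa_1\kappa_3$. The maps $\m_2\tens\delta$ and $\delta\tens\m_2$ identify $\m_2\tens E_2$ and $E_2\tens\m_2$ with $k$, and thereby identify the first two terms with $v_1$ and $v_3$. The maps from $\m_2\tens E_2$, $E_2\tens\m_2$ and $\m_2\tens\m_2$ to $E_2\tens E_2$ send $1$ to $t_1$, $t_3$ and $t_1t_3=0$ respectively. As $t_2=0$ in this component, the claim follows.

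\emph{Step 3: the section.} By Step~2 and Lemma~\ref{systems} the assignment $x\mapsto w(x)$ induces a function $\psi\colon(FE_1)^4\to F(Z/Z_0)$.

This function is additive in the $i$-th variable. To see this, use Lemma~\ref{systems} to choose two systems, with prescribed terms of length one, that agree on all intervals not containing $[i-1,i]$. Adding their terms on the remaining intervals gives a system, and its value under $w$ is the sum of the two values.

It is also $R$-balanced at each position $0<l<4$. Choose a partial system on the subintervals of $[0,l]$ and of $[l,4]$, and let $r\in R$. We obtain two further partial systems, one by replacing each $x_{il}$ by $x_{il}r$ and one by replacing each $x_{lj}$ by $rx_{lj}$. Since $(x_{il}r)x_{lj}=x_{il}(rx_{lj})$, the terms that extend the first of these to a system extend the second as well, and the two systems have the same value under $w$.

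Finally, multiplying all terms $x_{0j}$ on the left by $r$, or all terms $x_{i4}$ on the right, has the same effect on $w(x)$. We conclude that $\psi$ induces a map of bimodules
\[
  Fk\cong FE_1\tens_RFE_1\tens_RFE_1\tens_RFE_1\to F(Z/Z_0).
\]
By Lemma~\ref{systems} it is a section of $F\bar\eps$. This completes the proof.
\end{proof}

By Theorem~\ref{characterisation} and Corollary~\ref{classical cases} it follows that $\T$ admits no faithful and exact monoidal functor into the heart of a monoidal t-category, nor into an abelian monoidal category with right exact tensor product and enough flat objects. We close by showing that the use of $\infty$-categories in Theorem~\ref{main} cannot be avoided by passing to homotopy categories.

\begin{remark}
Consider the tensor product of bounded complexes in $\B_5$ that was used to prove Theorem~\ref{counterexamples}(a), and multiply its associator at degrees $(1,1,3)$ by $1+t_3$. The only pentagons with four positive degrees in which this factor occurs are those at $(1,1,1,2)$ and $(1,1,2,1)$. In the first $t_3$ acts as zero. In the second it acts as $s$, and multiplication by $s$ is null-homotopic on $P$. Pentagons with an object of degree $0$ commute as before. So the pentagon axiom holds in the bounded derived category, which thus becomes a monoidal triangulated category whose standard t-structure is compatible with the tensor product. Its heart is $\T$. By Theorem~\ref{counterexamples}(b), the analogue of Theorem~\ref{main} for monoidal triangulated categories is therefore false.
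\end{remark}

\end{document}
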